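# Sharp current range of the relativistic transverse ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a graphene chip have shown that a massless Brownian particle on a periodic substrate can drift at right angles to an unbiased ac field. We determine this effect analytically. (i) Unless the substrate is mirror symmetric, the currents produced by time-symmetric drives fill exactly an explicit interval, which is the same at all temperatures. For the potential used in the simulations it extends from −0.904 to +0.825 times the Fermi velocity. (ii) Under a strong sinusoidal drive the dynamics reduces to a noisy circle map, whose current on weak substrates we obtain in closed form. (iii) On every asymmetric two-harmonic substrate, a sinusoidal drive gives a nonzero current for almost all parameter values.

---

How fast a Brownian motor can run is a basic question of ratchet physics [1,2]. Relativistic Brownian motion [3] adds a way of supplying the power, because the velocity along one axis depends on the momentum along the other. Pototsky, Marchesoni, Kusmartsev, Hänggi and Savel'ev [4] proposed to exploit this coupling in graphene. Their simulations, for one asymmetric potential and a sinusoidal field parallel to its valleys, showed a net current across the valleys. They left open which substrates rectify, how large the current can become, and how to compute it.

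Related graphene ratchets have been simulated on antidot lattices [5] and observed in gated superlattices [6]. Their kinetic theory is perturbative in the field and the potential [7,8]. Analytic results exist for a driven relativistic particle without a substrate [9], and the waveform has been optimized for overdamped, adiabatically rocked ratchets [10]. To our knowledge, neither a formula for the transverse current of Ref. [4] nor a proof that it is nonzero has been given.

In this Letter we find the exact set of attainable currents, for arbitrary temperature, damping and potential strength. We then treat the sinusoidal drive. The longer proofs are in the Supplemental material, Secs. I–IV.

***Model*** – With $k_B=1$, the Langevin equations of Ref. [4] for a purely transverse drive are

$$
\dot{\vec p}=-\gamma\vec V+F(x)\,\vec e_x+E(t)\,\vec e_y+\sqrt{2\gamma T}\,\vec\xi(t),\qquad 
\vec V=v_F\frac{\vec p}{|\vec p|},\qquad \dot x=V_x . \tag{1}
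$$

Here $\gamma,T>0$, the components of $\vec\xi$ are independent unit white noises, and $F=-U'$. The potential $U$ is twice continuously differentiable and has smallest period $L$. We assume that the zeros of $F$ have measure zero, as they do for every nonconstant analytic potential. We call $U$ *mirror symmetric* if $U(x_0-x)\equiv U(x)$ for some $x_0$, and we put

$$F_\pm=\max_x[\pm F(x)]>0 .$$

The field $E$ has period $\Theta$ and zero mean. We call it a *symmetric drive* if it is a finite sum of odd harmonics, so that $E(t+\Theta/2)=-E(t)$.

Every such field, however strong, leads to a unique periodic state. The current $J=\lim_{t\to\infty}\langle x(t)\rangle/t$ exists and is independent of the initial condition (Sec. I). An overbar denotes the ensemble and period average in the periodic state.

***Speed limit*** – Our main result is the following.

**Theorem 1.** *If $U$ is mirror symmetric, then $J=0$ for every drive. Otherwise, for each $\gamma,T>0$, the set of currents produced by symmetric drives is exactly the interval*

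$$
-\frac{v_FF_-}{F_-+\gamma v_F}<J<\frac{v_FF_+}{F_++\gamma v_F}. \tag{2}
$$

*No periodic drive of zero mean gives a current outside this interval.*

The first statement holds because the reflection maps solutions to solutions and reverses $J$. For the bound, note that $\langle p_x\rangle$ and $\langle U\rangle$ are periodic in time. Hence

$$
\gamma J=\overline F,\qquad \overline{FV_x}=0 , \tag{3}
$$

and therefore

$$
v_FF_\pm\mp(F_\pm+\gamma v_F)J=\overline{(F_\pm\mp F)(v_F\mp V_x)} . \tag{4}
$$

Both factors on the right are nonnegative. Their product has positive mean, because $|V_x|<v_F$ almost surely and $x$ visits every arc of the unit cell (Sec. I). This proves the bound. The substance of the theorem is that a preset waveform, without feedback, can reach every value in the interval.

Ref. [4] used $U=\sin2\pi x+\frac14\sin4\pi x$ and $\gamma=v_F=1$. Then $F_+=3\pi/2$ and $F_-=3\pi$, so the range is

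$$-\frac{3\pi}{3\pi+1}<\frac J{v_F}<\frac{3\pi}{3\pi+2},$$

or about $-0.904$ to $0.825$. For $F_\pm\gg\gamma v_F$ the ends approach $\pm v_F$. The range is the same when $T$ far exceeds the barrier height, and an arbitrarily slight asymmetry opens all of it. The decay of the current at low and high $T$ seen in Ref. [4] is thus a consequence of keeping the drive fixed.

***Reaching the limit*** – Equation (4) suggests the design. The particle should always be either at the point of largest force or moving at full speed.

A large transverse momentum acts as a large mass. It holds $x$ fixed and suppresses the friction on $p_x$, while the substrate force keeps acting. A particle held for a time $h$ where $F=F_+$ collects the momentum $F_+h$. When the field removes $p_y$, the particle runs at speed $v_F$ for a time $F_+h/\gamma v_F$. The mean velocity of this cycle is the upper end of Eq. (2), and the thermal momentum, of order $\sqrt h$, is negligible for large $h$.

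The difficulty is to bring a thermal ensemble to the right point. Holding the particle and then releasing it only partly, for a time $s$, produces the map

$$
f_{s,m}(x)=x+\frac{s\,v_FF(x)}{\sqrt{F(x)^2+m^2}},\qquad s\ge0,\ m>0, \tag{5}
$$

where $mh$ is the transverse momentum left during the release. Section II shows that, without mirror symmetry, compositions of these maps squeeze nearly the whole unit cell into any prescribed arc. Section III assembles the drive and shows that occasional failures do not accumulate. Squeezing by repeated kicks is known from the kicked rotor [11]. Here the target must be a slope of the potential instead of its minimum, and this is where the asymmetry enters.

***Harmonic drive*** – Let now $E=A\cos\omega t$ and $\tau=\pi/\omega$. A strong field immobilizes the particle except near the two zeros of $p_y$ in each period. There the particle is nearly massless and discharges the impulse it has collected. This suggests the noisy circle map

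$$
x_{j+1}=x_j+\frac\tau\gamma F(x_j)+\sqrt{\frac{2T\tau}{\gamma}}\;\zeta_j \pmod L, \tag{6}
$$

with independent standard Gaussians $\zeta_j$. Equation (6) is the Euler–Maruyama scheme for overdamped diffusion, with a step set by the drive. Let $\nu$ be its unique invariant law and $J_\infty=\gamma^{-1}\int F\,d\nu$.

**Theorem 2.** *(a) At fixed $U,\gamma,T,\omega$, and with $A=\alpha\gamma v_F$,*

$$
\lim_{\alpha\to\infty}\ \limsup_{v_F\to\infty}\,|J-J_\infty|=0 . \tag{7}
$$

*(b) For $U=u\,[U_1\sin\kappa x+U_2\sin(2\kappa x+\varphi)]$, with $\kappa=2\pi/L$,*

$$
J_\infty=\frac{\kappa^5\tau^2\,U_1^2U_2\cos\varphi}{4\gamma^3\cosh(\kappa^2T\tau/\gamma)}\;u^3+O(u^4). \tag{8}
$$

*(c) For this potential with $U_1U_2\cos\varphi\ne0$, and any fixed $\gamma,v_F,L$, the exact current of Eq. (1) is nonzero for Lebesgue-almost every $(A,\omega,T,u)\in(0,\infty)^4$.*

The inner limit in Eq. (7) means that $v_F$ is large compared with $L\omega$ and the drift velocities. The limiting current is independent of $A$ and $v_F$. The factor $U_1^2U_2$ also appears in the weak-field theory of semiconductor ratchets [7], whereas Eq. (8) describes strong fields. The condition in (c) says precisely that both harmonics are present and that $U$ is not mirror symmetric. Part (c) involves no limit, and it covers the potential shape and waveform of Ref. [4].

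We close with the scope of these results. They are theorems about Eq. (1). The drives we use to approach the ends of Eq. (2) have long periods and large amplitudes, and in a real sample the finite width of the Dirac cone will restrict them. We have not determined the best current at a prescribed amplitude or with a single harmonic. The bound (2) applies to those cases too, and it is the best bound that holds for all drives.

---

# Supplemental material

## I. The periodic state

In Secs. I–III we use units $v_F=\gamma=L=1$ and regard $x$ as a point of the circle. The vector $\vec B$ is a planar Wiener process.

Write $E=\dot a$, with $a$ periodic, bounded and piecewise continuous. Jumps of $a$ represent field pulses. The variable $\vec w=\vec p-a\vec e_y$ obeys

$$d\vec w=(-\vec V+F\vec e_x)\,dt+\sqrt{2T}\,d\vec B .$$

The drift is bounded, so Girsanov's theorem [12] gives a solution that is unique in law. This law has a density $\mathcal D$ relative to the reference law $\mathcal Q$, under which $\vec w$ is a free Brownian motion and $x=x(0)+\int V_x\,dt$. On bounded time intervals all positive and negative moments of $\mathcal D$ are bounded, uniformly in the initial state. In particular $p_y\neq0$ almost surely at each $t>0$.

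Let $\mathcal P$ be the one-period transition operator of $z=(x,\vec w)$.

**Proposition.** *For any periodic $C^2$ potential, $\mathcal P$ has a unique invariant law $\mu$, which gives positive weight to every arc of positions. For $0<\beta<1/T$ and $W=e^{\beta|\vec w|}$, there are $C$ and $\rho<1$ such that*

$$
|\mathcal P^ng-\mu(g)|\le C\rho^nW\qquad\text{whenever } |g|\le W. \tag{S1}
$$

*Hence $J$ exists. It is continuous under bounded, almost everywhere convergence of $a$ at fixed period.*

*Proof.* We use Harris' theorem [13] in the following form. Suppose $\mathcal PW\le\rho_0W+C$ with $\rho_0<1$. Suppose also that, on each sublevel set of $W$, any two transition laws have total variation distance at most $1-\epsilon$ for some $\epsilon>0$. Then $\mu$ exists, is unique, and satisfies (S1). It suffices to check the hypotheses for a power of $\mathcal P$ and an equivalent weight, so we may take $\Theta\ge3$.

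*Drift.* For $G=\sqrt{1+|\vec w|^2}+U(x)$, Itô's formula gives $dG=b\,dt+d\mathcal N$. The martingale $\mathcal N$ has quadratic variation at most $2Tt$, and

$$
b=\frac{\vec w\cdot(-\vec V+F\vec e_x)}{\sqrt{1+|\vec w|^2}}-FV_x+T\,\nabla_w^2\sqrt{1+|\vec w|^2}\;\longrightarrow\;-1\qquad(|\vec w|\to\infty). \tag{S2}
$$

The function $b$ is bounded, and the limit is uniform for a given bound on $|a|$. The drift of $e^{\beta G}$ is at most $\beta(b+\beta T)e^{\beta G}$, which gives the first hypothesis.

*Overlap.* Let $\phi$ be the unit tent function on the middle third of the period. Under $\mathcal Q$ we can write $w_x=\zeta\phi+\tilde w_x$, with $\zeta$ Gaussian and independent of $(\tilde w_x,w_y)$. Consider the event that $|\tilde w_x|\le1$ and $1\le w_y-\sup|a|\le2$ throughout the middle third. Its probability is bounded below for initial states in a compact set.

On this event $x(\Theta)$ is an increasing function of $\zeta$, with slope at most $\Theta$. It grows by at least 1 over a fixed bounded range of $\zeta$, because $V_x\to\pm1$ on the middle third as $\zeta\to\pm\infty$. The endpoint $\vec w(\Theta)$ does not depend on $\zeta$. The last third of the period gives it a density bounded below on the unit disc.

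Thus $\mathcal Q(z,\cdot)\ge\epsilon_1\lambda$, where $\lambda$ is the uniform law on circle × disc. By the Cauchy–Schwarz inequality,

$$\mathcal P(z,S)\ge\frac{\mathcal Q(z,S)^2}{\langle\mathcal D^{-1}\rangle_{\mathcal Q}}\ge\epsilon_2\,\lambda(S)^2 .$$

Either $S$ or its complement has $\lambda\ge1/2$. This gives the second hypothesis with $\epsilon=\epsilon_2/4$, and also the statement about arcs.

*Continuity.* Let $a_n\to a$ and $z_n\to z$. Under $\mathcal Q$ the velocities converge for almost all $t$. Hence the paths converge, and the densities $\mathcal D$ converge in $L^1$. So $\mathcal P_ng(z_n)\to\mathcal Pg(z)$ for bounded continuous $g$, and the same holds for the mean displacement per period. The drift bound is uniform in $n$, so the laws $\mu_n$ are tight. Every limit point is invariant and thus equals $\mu$. Therefore $J_n\to J$. ∎

For $E=0$ the invariant law is the Jüttner equilibrium, proportional to $e^{-(|\vec p|+U)/T}$ [3,4], and $J=0$.

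## II. Focusing

Let $Z$ be the zero set of $F$, and let $\sigma=\operatorname{sgn}F$.

**Lemma 1.** *Suppose $U$ is not mirror symmetric. For every compact set $K$ disjoint from $Z$ and every open arc $I$, some finite composition of the maps (5) sends $K$ into $I$.*

*Proof.* For a finite set $S$, write $K\rightsquigarrow S$ if compositions can send $K$ into any neighborhood of $S$. The maps are continuous, so this relation is transitive. As $m\to0$, the map $f_{s,m}$ tends to the *flight* $\ell_s(x)=x+s\sigma(x)$, uniformly on compact sets disjoint from $Z$.

*Step 1: reduction to finitely many points.* For small $s>0$, the map $f_{s,1}$ is an increasing diffeomorphism with fixed set $Z$. The set $K$ meets finitely many arcs of the complement of $Z$. Iteration pushes the part of $K$ in the $i$th arc uniformly toward one endpoint $b_i$, while keeping it inside the arc. A subsequent flight gives $K\rightsquigarrow\{b_i+\sigma_is\}$, where $\sigma_i$ is the sign of $F$ on that arc. For almost every $s$ this finite set avoids $Z$.

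*Step 2: independent displacements.* Let $S$ be finite and disjoint from $Z$. Divide it into classes according to the distinct values $\phi_1,\dots,\phi_k$ of $|F|$. The analytic functions $m\mapsto\phi_j/\sqrt{\phi_j^2+m^2}$ have distinct singularities, so they are linearly independent. Their values are therefore rationally independent for all but countably many $m$.

Fix such an $m$ and vary $s\ge0$. Kronecker's theorem shows that, for any $d_1,\dots,d_k$,

$$S\rightsquigarrow\{x+\sigma(x)\,d_{j(x)}:x\in S\},$$

where $j(x)$ is the class of $x$.

*Step 3: merging.* Suppose $x,y\in S$ lie in different classes. Choose $d_{j(y)}=\sigma(y)[x-y+\sigma(x)d]$, and $d_j=d$ for all other classes. Then $x$ and $y$ have the same image. Every image has the form const $\pm\,d$, so all images avoid $Z$ for almost every $d$. The number of points has decreased.

*Step 4: separating classes.* Let $x\ne y$ lie in the same class. We claim that one or two flights, keeping $S$ off $Z$, put their images in different classes. Suppose not. Set $\epsilon=\sigma(x)\sigma(y)$ and $\iota(z)=y+\epsilon(z-x)$.

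A flight sends $(x,y)$ to $(z,\iota z)$. Almost every $z$ can be reached with $S$ kept off $Z$. By continuity, $|F(\iota z)|=|F(z)|$ for all $z$.

If $F(\iota z)=\epsilon F(z)$ for all $z$, then $U\circ\iota-U$ is constant. Its mean is zero, so $U\circ\iota=U$. For $\epsilon=1$ this is a shorter period, and for $\epsilon=-1$ it is a mirror symmetry. Both are excluded.

Hence $F(\iota z)=-\epsilon F(z)\ne0$ on some open arc. For $z$ in that arc, a second flight sends $(z,\iota z)$ to $(z+r,\iota(z-r))$, with almost any $r$ available. It follows that $|F(z+r)|=|F(z-r)|$ for all $r$ and all $z$ in the arc. Composing two such reflections shows that $|F|$ is invariant under all small translations, and so is constant. This is impossible, because $F$ has zeros and does not vanish identically.

Steps 3 and 4 reduce $S$ to a single point outside $Z$. A final flight carries it to the center of $I$. ∎

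## III. Construction of the drive

We complete the proof of Theorem 1. On the first half period let $M(t)\ge0$ be a step function that vanishes at both ends, and put

$$E=\dot M+\mathbf 1_{M>0}.$$

On the second half period use the opposite field. On the first half, $\vec q=\vec p-M\vec e_y$ is continuous and satisfies

$$
d\vec q=\left(\mathbf 1_{M>0}\,\vec e_y-\vec V+F\vec e_x\right)dt+\sqrt{2T}\,d\vec B . \tag{S3}
$$

Its drift is bounded by $C_F=2+\max|F|$.

We shall let a time scale $h$ tend to infinity. The symbol $o(h)$ denotes an error whose mean absolute value, divided by $h$, tends to zero *uniformly in the initial state*. The symbols $o_P$ and $O_P$ denote estimates in probability.

**Lemma 2.** *(i) If $M=0$ during a time $\theta h$, with $\theta$ fixed, then uniformly on that interval*

$$|\vec q(0)|-t-o(h)\le|\vec q(t)|\le(|\vec q(0)|-t)_++o(h).$$

*(ii) If $M=\Lambda h^2$ during a time $h$, with $\Lambda$ fixed, then*

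$$|\vec q(h)|\le\sqrt{|\vec q(0)|^2+C_\Lambda h^2}+o(h),$$

*where $C_\Lambda=2\Lambda\Delta U+2C_F^2$ and $\Delta U=\max U-\min U$.*

*Proof.* (i) Use (S2) with $a=0$. Outside a large disc $|b+1|\le\epsilon$. Also $G-|\vec q|$ is bounded, and $\langle\sup|\mathcal N|\rangle=O(\sqrt h)$. For the upper bound, integrate $dG$ from the last visit to the disc, or from time 0 if there was none. For the lower bound, integrate up to the first visit or up to $t$, whichever is earlier. Then let $\epsilon\to0$.

(ii) The friction cannot increase $|\vec q|$, since

$$(\vec e_y-\vec V)\cdot\vec q=-(|\vec p|+M)(1-V_y)\le0 .$$

Let $\delta q=\sup_{t\le h}|\vec q(t)-\vec q(0)|$, so that $\delta q\le C_Fh+\sqrt{2T}\sup|\vec B|$. We have $q_x=|\vec p|V_x$ and $|\int FV_x\,dt|\le\Delta U$. Replacing $|\vec p|$ by its initial value gives

$$\int_0^hFq_x\,dt\le(M+|\vec q(0)|)\,\Delta U+C_Fh\,\delta q .$$

Itô's formula now yields $|\vec q(h)|^2\le H^2+R$, where

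$$H^2=(|\vec q(0)|+\Delta U)^2+C_\Lambda h^2,$$

$$R=2\sqrt{2T}\int_0^h\vec q\cdot d\vec B+4Th+2C_Fh\sqrt{2T}\sup|\vec B| .$$

Since $\langle|R|\rangle=O(H\sqrt h)$ and $|\vec q(h)|\le H+|R|/2H$, the claim follows. ∎

*Choice of constants.* Make the following choices in order.

1. Fix $0<\eta<F_+/5$. Choose an open arc $I$ and $r>0$ such that $F>F_+-\eta$ within distance $r$ of $I$.
2. Put $\Lambda=(C_F+1)/r$ and $Y_*=C_\Lambda/2F_+$.
3. Fix an integer $N$ and a number $\delta>0$.
4. Choose a compact $K$, disjoint from $Z$, with equilibrium probability above $1-\delta$.
5. By Lemma 1, choose $f=f_{s_n,m_n}\circ\dots\circ f_{s_1,m_1}$ with $f(K)\subset I$. Put $h_j=h^{j/(n+1)}$.

*The waveform.* One cycle has four stages.

- **Rest:** $M=0$ for a time $\eta h$.
- **Focus:** for $j=1,\dots,n$, take $M=h_j^3$ for a time $h_j$, and then $M=m_jh_j$ for a time $s_j$. The total duration is $o(h)$.
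- **Charge:** $M=\Lambda h^2$ for a time $h$.
- **Run:** $M=0$ for a time $F_+h$.

A half period consists of $N$ cycles followed by a pause, with $M=0$, of length $(Y_*+1)h$.

*Failures do not accumulate.* Let $Y=|\vec q|/h$. By Lemma 2 and the bounded drift in (S3), one cycle takes any initial $Y$ to at most $\psi(Y)+o(1)$, where

$$\psi(Y)=\left(\sqrt{Y^2+C_\Lambda}-F_+\right)_+ .$$

The function $\psi$ is nondecreasing and 1-Lipschitz, and $\psi(Y)\le Y$ for $Y\ge Y_*$. Hence $\psi(Y)\le\max(Y,Y_*)$. Over a half period, including the pause, we get

$$Y_{\rm end}\le(Y_0-1)_++o(1).$$

The periodic state is unique, so it is invariant under $t\to t+\Theta/2$, $p_y\to-p_y$. Thus $\langle Y_{\rm end}\rangle=\langle Y_0\rangle<\infty$, and therefore $\langle\min(Y_0,1)\rangle\to0$. Each half period starts with $|\vec p|=o_P(h)$.

*One cycle.* Suppose a cycle starts with $|\vec p|=o_P(h)$.

After the rest, (S1) for $E=0$ shows that the law tends to equilibrium in total variation. The reason is that $e^{\beta|\vec p|}$ is overwhelmed by a factor exponentially small in $h$. Hence $|\vec q|=O_P(1)$, and $x\in K$ with probability at least $1-\delta-o(1)$. We follow this event.

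Focusing step $j$ starts with $|\vec q|=o_P(h_j)$. While $M=h_j^3$, we have $|\vec q|=O_P(h_j)$ and $|\vec V-\vec e_y|=O_P(h_j^{-2})$. So $x$ moves by $o_P(1)$, and (S3) gives $\vec q=h_jF(x)\vec e_x+o_P(h_j)$. During the following time $s_j$,

$$\vec p/h_j=(F(x),m_j)+o_P(1),$$

where $x$ is the position at which the particle was held. The new position is $f_{s_j,m_j}(x)+o_P(1)$, and $|\vec q|=O_P(h_j)$. By induction and continuity of the maps, focusing ends with $|\vec q|=o_P(h)$ and, with probability tending to one, with $x\in I$.

During the charge, $|\vec q|\le C_Fh+o_P(h)$. So $|\vec V-\vec e_y|=O_P(1/h)$, and $x$ moves by at most $C_F/\Lambda+o_P(1)$, where $C_F/\Lambda<r$. The stage therefore ends with $q_y=o_P(h)$ and

$$F_+-\eta-o_P(1)\le q_x/h\le F_++o_P(1).$$

During the run the drift of $p_y$ points toward zero, so $p_y$ remains $o_P(h)$. By Lemma 2(i), $|\vec p|\ge\eta h-o_P(h)$ up to time $(F_+-2\eta)h$. Until then $p_x$ stays positive and $V_x=1-o_P(1)$. The same lemma gives $|\vec p|=o_P(h)$ at the end of the run, as the next cycle requires.

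We use $V_x\ge-1$ in the rest stage and in the last $2\eta h$ of the run. The displacement in the cycle is then at least $(F_+-5\eta)h-o_P(h)$.

*The current.* All $N$ cycles succeed with probability at least $1-N\delta-o(1)$. Since $|V_x|\le1$,

$$
\liminf_{h\to\infty}J\ge\frac{N(F_+-5\eta)-Y_*-1}{N(1+F_++\eta)+Y_*+1}-2N\delta .
$$

The constant $Y_*$ does not depend on $N$ or $\delta$. Let $\delta\to0$, then $N\to\infty$, then $\eta\to0$. The right side tends to $F_+/(1+F_+)$.

Finally, choose the additive constant in $a$ so that $a(t+\Theta/2)=-a(t)$. The Fejér means of $a$ are finite sums of odd harmonics, and they converge to $a$ boundedly and almost everywhere. By the Proposition, symmetric drives therefore come arbitrarily close to the upper end of (2). Scaling such a drive continuously to zero gives every smaller nonnegative current. The same argument for the mirror image of $U$ gives the negative currents. ∎

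## IV. Harmonic drive

We now use units $\gamma=L=\omega=1$, so that $\tau=\pi$, and write $c=v_F$ and $\vec n=\vec p/|\vec p|$.

**Proof of Theorem 2(a).** Fix a large $\alpha$ and work in the periodic state as $c\to\infty$. The scaled momentum $\vec P=\vec p/c$ obeys

$$d\vec P=\left(-\vec n+\alpha\cos t\,\vec e_y+c^{-1}F\vec e_x\right)dt+c^{-1}\sqrt{2T}\,d\vec B .$$

Averaging Itô's formula for $|\vec P-\alpha\sin t\,\vec e_y|^2$ gives

$$\left(1-c^{-1}\max|F|\right)\overline{|\vec P|}\le\alpha+2T/c^2,$$

so $\overline{|\vec P|}=O(1)$.

*Transverse motion.* The equation $\dot m=\alpha\cos t-\operatorname{sgn}m$ has the non-sticking periodic solution familiar from forced dry friction [14]. With $t_0=-\arcsin(\pi/2\alpha)$, it is

$$m(t_0+s)=\sqrt{\alpha^2-\pi^2/4}\,\sin s+\tfrac\pi2(1-\cos s)-s\qquad(0\le s\le\pi),$$

extended by $m(t+\pi)=-m(t)$. For large $\alpha$ it is positive for $0<s<\pi$, and $m/\alpha\to\sin s$ as $\alpha\to\infty$.

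Let $\vec n_*=\operatorname{sgn}(m)\,\vec e_y$. Averaging Itô's formula for $|\vec P-m\vec e_y|^2$ gives

$$
\tfrac12\,\overline{(|\vec P|+|m|)\,|\vec n-\vec n_*|^2}=c^{-2}\left(\overline{Fp_x}+2T\right). \tag{S4}
$$

Set $D=\overline{p_x^2/|\vec P|}$. Since $|\vec n-\vec n_*|^2\ge n_x^2$, Eq. (S4) and the Cauchy–Schwarz inequality imply

$$D/2\le\max|F|\,\left(D\,\overline{|\vec P|}\right)^{1/2}+2T .$$

So $D=O(1)$, and the right side of (S4) is $O(c^{-2})$.

It follows that $\int|\vec n-\vec n_*|\,dt\to0$ in mean on bounded intervals. On such intervals, therefore, $\vec P=m\vec e_y+\vec P(t_0)+o_P(1)$ uniformly.

The offset $\vec P(t_0)$ also tends to zero. Suppose its length exceeds $\epsilon$. On one side of $t_0$ there is an interval, of length independent of $c$, where $|m|\le\epsilon/4$ and $mP_y(t_0)\le0$. Once the error term is below $\epsilon/4$, we have $|\vec n-\vec n_*|\ge1$ on that interval. The probability of this tends to zero. Hence $\vec P\to m\vec e_y$ uniformly in probability.

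*Longitudinal motion.* The variable $X=x+p_x$ obeys exactly

$$dX=F(x)\,dt+\sqrt{2T}\,dB_x,\qquad dp_x=-\frac{p_x}{|\vec P|}\,dt+dX .$$

The drift $-p_x/|\vec P|$ points toward zero, so

$$
|p_x(t)|\le|p_x(s)|+\operatorname{osc}_{[s,t]}X\qquad(s<t). \tag{S5}
$$

The oscillation of $X$ over an interval of length $\eta\le\pi$ is $O_P(\sqrt\eta)$, uniformly in $c$ and $\alpha$.

Because $m$ vanishes linearly at $t_0$, the integral $\int_{t_0-\eta}^{t_0}dt/|\vec P|$ diverges in probability. The integral of $p_x^2/|\vec P|$ stays $O_P(1)$, since $D=O(1)$. So the minimum of $|p_x|$ on this interval tends to zero. Applying (S5) and letting $\eta\to0$ gives $p_x(t_0)\to0$. By symmetry, $p_x(t_0+\pi)\to0$.

On $[t_0,t_0+\eta]$, Eq. (S5) shows that $x=X-p_x$ changes by $O_P(\sqrt\eta)+o_P(1)$. On $[t_0+\eta,t_0+\pi-\eta]$ we have $|\dot x|=|p_x|/|\vec P|=O_P(1/\alpha\eta)$. The last interval, of length $\eta$, contributes $O(\eta)$ to $\int F\,dt$. Let $c\to\infty$, then $\alpha\to\infty$, then $\eta\to0$. We obtain

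$$\int_{t_0}^{t_0+\pi}F\,dt-\pi F(x(t_0))\to0$$

in probability. The equation for $X$ then gives

$$x(t_0+\pi)=x(t_0)+\pi F(x(t_0))+\sqrt{2T}\,[B_x(t_0+\pi)-B_x(t_0)]+o_P(1).$$

By the half-period symmetry, $x(t_0)$ and $x(t_0+\pi)$ have the same law on the circle. Every limit of this law is thus invariant for (6). The transition density of (6) is bounded below, so the limit is $\nu$. By Eq. (3), $J=\overline F\to\int F\,d\nu$. ∎

**Proof of Theorem 2(b).** The kernel of (6) is analytic in $u$ and has 1 as a simple isolated eigenvalue. So $\nu$ is analytic in $u$ [15].

Write $F=\sum_nF_ne^{in\kappa x}$ and $\nu_n=\int e^{-in\kappa x}d\nu$. Put $\chi=e^{-\kappa^2T\tau}$ and $b_n=\chi^{n^2}/(1-\chi^{n^2})$. For $n\ne0$, invariance reads

$$\nu_n=b_n\int e^{-in\kappa x}\left(e^{-in\kappa\tau F}-1\right)d\nu .$$

The first two orders in $u$ are

$$\nu_n^{(1)}=-in\kappa\tau\,b_nF_n,\qquad
\nu_n^{(2)}=-\kappa^2\tau^2b_n\sum_{j\ne0}\left(njb_j+\tfrac12n^2\right)F_jF_{n-j}.$$

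In $J_\infty=\sum_nF_{-n}\nu_n$, the quadratic term cancels between $n$ and $-n$. For two harmonics, the cubic term comes from $(n,j)=\pm(1,2),\ \pm(1,-1),\ \pm(2,1)$. It equals

$$-2\kappa^2\tau^2\,\operatorname{Re}(F_{-1}^2F_2)\,\left(4b_1b_2+b_1-b_1^2+2b_2\right).$$

The last factor is

$$\frac{\chi(1-2\chi)}{(1-\chi)^2}+\frac{2\chi^4}{(1-\chi)^2(1+\chi^2)}=\frac{\chi}{1+\chi^2}=\frac1{2\cosh\kappa^2T\tau}.$$

Inserting $F_{\pm1}=-u\kappa U_1/2$ and $F_2=-u\kappa U_2e^{i\varphi}$, and restoring $\gamma$, gives Eq. (8). ∎

**Proof of Theorem 2(c).** Measure $\vec p$ in units of $\sqrt{2\gamma T/\omega}$. Equation (1) becomes

$$dx=c\,n_x\,dt,\qquad d\vec p=\left[-\lambda_1\vec n+\lambda_2\cos t\,\vec e_y+\lambda_3F_0(x)\,\vec e_x\right]dt+d\vec B .$$

Here $F_0$ is a fixed trigonometric polynomial of degree two, and in the original units

$$c=\frac{v_F}{L\omega},\qquad(\lambda_1,\lambda_2,\lambda_3)=\frac{(\gamma v_F,\,A,\,u/L)}{\sqrt{2\gamma T\omega}} .$$

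At fixed $\gamma,v_F,L$, the map $(A,\omega,T,u)\mapsto(c,\lambda)$ is a diffeomorphism of the positive orthant. By (a) and (b), $J\ne0$ at some point $(c^0,\lambda^0)$.

*Analyticity in $\lambda$.* Take the reference law under which $\vec p$ is Brownian. The Girsanov density is the exponential of a quadratic polynomial in $\lambda$. Its moments are bounded uniformly in the initial state, and locally uniformly for complex $\lambda$. Hence $\mathcal P$ is an entire function of $\lambda$, as an operator in the norm $\sup|g|e^{-\beta|\vec p|}$. So is the mean displacement per period, $d_\lambda(z)$, as an element of that space.

For real $\lambda$ with $\lambda_1>0$ and small $\beta$, (S1) says that 1 is a simple isolated eigenvalue of $\mathcal P$. By analytic perturbation theory [15], $J=\mu(d_\lambda)/2\pi$ is real analytic on $\{\lambda_1>0\}$ for each $c$. Consequently some Taylor coefficient $J_k(c^0,\lambda_1^0,\lambda_2^0)$ of $J$ in $\lambda_3$, taken at $\lambda_3=0$, is nonzero.

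*Analyticity of $J_k$ in $c$.* Let the subscript 0 refer to $\lambda_3=0$. The law $\mu_0$ is uniform in $x$ and independent of $c$. Put $\Pi g=\mu_0(g)$ and $\mathcal R=(1-\mathcal P_0+\Pi)^{-1}$, which exists by (S1). For small $\lambda_3$,

$$
\mu=\mu_0\sum_{j\ge0}\left[(\mathcal P-\mathcal P_0)\mathcal R\right]^j . \tag{S6}
$$

Let $\mathcal B_l$ be the subspace of functions that are trigonometric polynomials in $x$ of degree at most $l$. The coefficient of $\lambda_3^j$ in the Girsanov density has degree $j$ in $F_0$. Also $x(t)=x(0)+c\int_0^tn_x\,dt'$, and the integral is bounded over a period. Thus the $j$th Taylor coefficient of $\mathcal P$ maps $\mathcal B_l$ into $\mathcal B_{l+2j}$ and is entire in $c$ as an operator between these spaces. Likewise, the $j$th coefficient of $d_\lambda$ lies in $\mathcal B_{2j}$ and is entire in $c$.

The operator $\mathcal R$ commutes with translations of $x$. It therefore preserves $\mathcal B_l$, and on that space it is real analytic in $c>0$. By (S6), $J_k$ is a finite sum of products of these objects, so it is real analytic in $c>0$.

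Hence $J_k(c,\lambda_1^0,\lambda_2^0)\neq0$ for all $c$ outside a discrete set. For each such $c$, the current is an analytic function of $\lambda$ that does not vanish identically, so its zeros have measure zero. Fubini's theorem completes the proof. ∎

## V. Comparison with the earlier results

| Transverse ratchet | Ref. [4] | This work |
|---|---|---|
| Substrates that rectify | One example, simulated | Exactly those without mirror symmetry, for a suitable drive |
| Attainable currents | Not determined | Exactly the interval (2), at every $T>0$ |
| Sinusoidal drive, existence | Numerical evidence | Proved for almost all parameters, on asymmetric two-harmonic substrates |
| Sinusoidal drive, value | Numerical curves | Limit (7) and closed form (8) |
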